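\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Stab}{\mathrm{Stab}}

\title{Boone--Higman embeddings into simple groups acting on locally finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

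\begin{document}

\begin{abstract}
We prove that a finitely generated group has solvable word problem if and only if it embeds in a simple group of type $F_\infty$ that acts faithfully and transitively, with infinite stabilisers, on a connected locally finite graph. The simple group can be chosen to be a discrete subgroup, with dense projections, of a product of two non-discrete simple locally compact groups. This strengthens the recent solution of the Boone--Higman Conjecture, on which the proof builds. We also show that the result is sharp: one cannot ask for the stabilisers to be finitely generated, nor for the discrete subgroup to be cocompact.
\end{abstract}

\maketitle

\section*{Introduction}

Higman characterised the finitely generated subgroups of finitely presented groups as the recursively presented ones \cite{Hig61}. Boone and Higman asked whether the groups with solvable word problem are characterised in the same way by embeddings into finitely presented \emph{simple} groups \cite{BH74}; the necessity of a solvable word problem goes back to Kuznetsov \cite{Kuz58}. Their conjecture was verified for hyperbolic groups \cite{BBMZ23}, for Baumslag--Solitar and free-by-cyclic groups \cite{BLW24} and for $\mathrm{Aut}(\mathbb{F}_n)$ \cite{BFFHZ}, and it has now been proved in general and in a stronger form.

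\begin{thm*}[OpenAI \cite{OAI1,OAI2}]
Every finitely generated group with solvable word problem embeds in a simple group of type $F_\infty$.
\end{thm*}

Actions on locally finite graphs enter this subject in two ways. In the work of Bux, Llosa Isenrich and Wu they are the hypothesis: a group acting faithfully and cocompactly on a locally finite tree with finitely presented stabilisers embeds in a finitely presented simple group \cite[Theorem B]{BLW24}. They are also a feature of many known finitely presented simple groups. The Burger--Mozes groups act on a pair of locally finite trees \cite{BM00}, the simple Kac--Moody lattices act on a pair of locally finite buildings \cite{CR09}, and Thompson's group $V$ is dense in Neretin's group. Each of these groups has an infinite proper commensurated subgroup. For a finitely generated simple group this is the same as having a faithful vertex-transitive action with infinite stabilisers on a connected locally finite graph.

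This is a restrictive condition. Thompson's group $T$ fails it \cite{LBW}, and so do many other groups of dynamical origin \cite{CLB}. The arguments in \cite{BLW24,OAI1,OAI2} all end in a twisted Brin--Thompson group \cite{BZ22} and provide no such action. Our first result moves the locally finite action from the hypothesis to the conclusion. We write \emph{tdlc} for totally disconnected locally compact, and \emph{simple} always means abstractly simple.

\begin{athm}[\ref{thm:main}]\label{thmA}
A finitely generated group has solvable word problem if and only if it embeds in a simple group $S$ of type $F_\infty$ with the following properties.
\begin{enumerate}
\item There are non-discrete, compactly generated, simple tdlc groups $L_1$ and $L_2$ such that $S$ is a discrete subgroup of $L_1\times L_2$ whose projections to both factors are dense.
\item There are two connected locally finite graphs on each of which $S$ acts faithfully and vertex-transitively with infinite stabilisers, and the diagonal action on their product is proper.
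\end{enumerate}
\end{athm}

The graphs cannot be trees. Indeed, $V$ has property FA \cite{Far11} and no non-trivial finite quotients, so a simple group containing it acts trivially on every locally finite tree. Two further differences separate Theorem~\ref{thmA} from the setting of \cite{BLW24} and \cite{BM00}: our stabilisers are infinitely generated, and $S$ is not cocompact in $L_1\times L_2$. Both are unavoidable.

\begin{athm}[\ref{thm:obstruction}, \ref{cor:lattices}]\label{thmB}
There is a finitely generated group $G_0$ with solvable word problem such that no finitely generated simple group containing $G_0$ has an infinite, proper, finitely generated commensurated subgroup. In particular, $G_0$ does not embed in any simple cocompact lattice in a product of two non-compact, compactly generated tdlc groups.
\end{athm}

Theorem~\ref{thmA} rests on a new way of passing from a permutation group to a simple group. Given an action of $K$ on an infinite set $\Omega$, we consider the rooted tree $\T$ in which the children of each vertex are indexed by $\Omega$ together with a finite set $B$. The \emph{piecewise similarity group} $\PS_K(\T)$ consists of the permutations of $\T$ that cut it into finitely many pieces and move each piece rigidly, allowing a twist by $K$ at its top vertex. The infinite branching carries $K$. The finite branching produces the commensurated subgroups, and it also makes the descending links of the associated Stein--Farley complex highly connected.

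\begin{athm}[\ref{thm:Fn}, \ref{thm:general}]\label{thmC}
Let $n\geq 1$ or $n=\infty$, and let $K$ act oligomorphically on an infinite set so that every non-trivial element moves infinitely many points. If the pointwise stabiliser of every finite subset, including the empty set, is of type $F_n$, then $\PS_K(\T)$ is of type $F_n$. If these stabilisers are also perfect, then the commutator subgroup of $\PS_K(\T)$ has finite index, is simple, contains $K$, and is dense in a non-discrete, compactly generated, simple tdlc group.
\end{athm}

The groups $\PS_K(\T)$ are relatives of the rigid permutation groups of \cite{BLW24}, of the R\"over--Nekrashevych groups \cite{Nek04}, of the full groups of graphs with infinite emitters \cite{NO19} and of the finite germ extensions of \cite{BHM}. Their completions combine features of Neretin-type groups \cite{CDM11} and of Smith's groups \cite{Smi17}. The finiteness proof follows the method of Brown and Stein \cite{Bro87,Ste92}, as in \cite{FH,BLW24}, and the simplicity proof uses the classical commutator argument \cite{Eps70,Mat15}. Theorem~\ref{thmB} applies an idea of Shalom and Willis \cite{SW13} to a group of P.~Hall.

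We stress two limitations. Theorem~\ref{thmA} takes the main result of \cite{OAI2} as an input, so it is not a new proof of the Boone--Higman Conjecture. Moreover, the given group is discrete in each $L_i$. We do not know whether a \emph{prescribed} computable action on a locally finite graph can always be extended to a finitely presented simple overgroup.

\section{Piecewise similarity groups}\label{sec:groups}

Let a group $K$ act on an infinite set $\Omega$. For a finite subset $F\subset\Omega$ we denote its pointwise stabiliser by $K_F$, so that $K_\emptyset=K$.

\begin{defn}
The action is \emph{oligomorphic} if $K$ has finitely many orbits on $\Omega^r$ for every $r$. It is \emph{strongly faithful} if every non-trivial element of $K$ moves infinitely many points.
\end{defn}

In Sections~\ref{sec:groups} to \ref{sec:completions} we assume that the action has both properties. We fix a finite set $B$ disjoint from $\Omega$, of cardinality $d\geq 2$. Let $\T$ be the set of finite words over $B\sqcup\Omega$, regarded as a tree whose root is the empty word $\varepsilon$.

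\begin{defn}
For $w\in\T$ and a finite set $F\subset\Omega$, the \emph{cone} and the \emph{fan} with \emph{apex} $w$ are
\[
C(w)=\{wv\mid v\in\T\},\qquad \Phi(w,F)=\{w\}\cup\bigcup_{\omega\in\Omega\setminus F}C(w\omega).
\]
We call $F$ the \emph{defect} of the fan. A \emph{piece} is a cone or a fan, and a \emph{partition} always means a partition into finitely many pieces. A \emph{similarity} is a bijection of one of the two forms
\begin{align*}
C(w)&\to C(w'), & wv&\mapsto w'v,\\
\Phi(w,F)&\to\Phi(w',kF), & w&\mapsto w',\quad w\omega v\mapsto w'(k\omega)v\qquad(k\in K).
\end{align*}
\end{defn}

By strong faithfulness, a similarity of fans determines the element $k$. There are two kinds of \emph{simple expansion} of a piece:
\begin{align*}
\text{(I)}\quad & C(w)=\Phi(w,\emptyset)\sqcup\bigsqcup_{b\in B}C(wb),\\
\text{(II)}\quad & \Phi(w,F)=\Phi(w,F\cup\{\omega\})\sqcup C(w\omega)\qquad(\omega\in\Omega\setminus F).
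\end{align*}

\begin{lem}\label{lem:pieces}
\begin{enumerate}
\item A non-empty intersection of two pieces is a piece. Thus any two partitions of a piece have a common refinement.
\item Every partition of a piece $P$ is obtained from $\{P\}$ by finitely many simple expansions.
\item A similarity $P\to P'$ maps every piece contained in $P$ onto a piece by a similarity.
\end{enumerate}
\end{lem}
\begin{proof}
Pieces with incomparable apexes are disjoint. If the apex of $P$ is a proper prefix of the apex of $Q$, then $Q$ is contained in $P$ or disjoint from it. Pieces with the same apex meet in a piece with that apex. This proves (1).

For (2), let $w$ be the apex of $P$. The member of the partition containing $w$ is $P$ or a fan with apex $w$, and it can be split off by simple expansions. Its complement in $P$ is a finite union of cones $C(wa)$, and every other member lies in one of them. Now use induction on the number of members. Part (3) follows from the definitions.
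\end{proof}

Every piece belongs to a partition of $\T$, so the finite unions of pieces form a Boolean algebra $\mathcal{B}$. An injection $f$ from a piece $P$ to $\T$ is \emph{adapted} to a partition of $P$ if it restricts to a similarity on each member. It is \emph{piecewise similar} if it is adapted to some partition. By Lemma~\ref{lem:pieces}, a map adapted to a partition is adapted to all its refinements, and the following set is a group.

\begin{defn}
The \emph{piecewise similarity group} $\PS=\PS_K(\T)$ is the group of all piecewise similar permutations of $\T$.
\end{defn}

We regard $K$ as a subgroup of $\PS$ by letting it act by similarities on $\Phi(\varepsilon,\emptyset)$ and trivially on the cones $C(b)$, $b\in B$.

\section{A Stein--Farley complex for piecewise similarity groups}

A \emph{marked piece} is an equivalence class $[f]$ of piecewise similar injections $f\colon P\to\T$, where $P$ is a piece and $f$ is equivalent to $f\circ\sigma$ for every similarity $\sigma$ with range $P$. We call it a cone or a fan according to the type of $P$. A \emph{marking} is a finite set of marked pieces whose images are pairwise disjoint and cover $\T$. The group $\PS$ acts on the set $\mathcal{M}$ of markings by $g[f]=[g\circ f]$.

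We write $x\leq y$ if $y$ arises from $x$ by choosing a partition $\Q$ of $P$ for each $[f\colon P\to\T]\in x$ and replacing $[f]$ by the classes $[f|_Q]$, $Q\in\Q$. This is independent of representatives by Lemma~\ref{lem:pieces}(3). Once representatives for $x$ are fixed, the images of the members of $y$ determine the partitions. Thus the markings above $x$ correspond bijectively to tuples of partitions, ordered by refinement. A partition of $\T$ itself defines a marking, using the inclusion maps.

If the fans of $x$ have defects $F_1,\dots,F_m$, we define the \emph{height} of $x$ by
\[
h(x)=\sum_{j=1}^m(1+|F_j|).
\]
It is $\PS$-invariant, and each simple expansion raises it by one.

\begin{lem}\label{lem:count}
The poset $\mathcal{M}$ is directed. The number of cones in a marking $x$ as above is
\begin{equation}\label{eq:cones}
c(x)=1+(d-1)m+\sum_{j=1}^m|F_j|\;\geq\;h(x)+1.
\end{equation}
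\end{lem}
\begin{proof}
Every marking lies below one whose members are represented by similarities, that is, below a partition of $\T$. Any two partitions have a common refinement, so $\mathcal{M}$ is directed. The equality in \eqref{eq:cones} holds for $\{\T\}$, and a simple expansion changes both sides by the same amount. Hence it holds for all markings. The inequality follows from $d\geq2$.
\end{proof}

A partition of a cone is \emph{elementary} if it is trivial or is the expansion (I). A partition of a fan $\Phi(w,F)$ is \emph{elementary} if it consists of $\Phi(w,F\cup E)$ and the cones $C(w\omega)$, $\omega\in E$, for a finite set $E\subset\Omega\setminus F$. We write $x\preccurlyeq y$ if $x\leq y$ and all the partitions involved are elementary, and $x\prec y$ if in addition $x\neq y$. If $x\preccurlyeq y$, then the interval $[x,y]$ is finite and $x\preccurlyeq z\preccurlyeq y$ for every $z$ in it.

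\begin{defn}
The \emph{Stein--Farley complex} $\X$ is the subcomplex of the order complex $|\mathcal{M}|$ consisting of the chains $x_0<\dots<x_r$ with $x_0\preccurlyeq x_r$.
\end{defn}

\begin{prop}\label{prop:contractible}
The complex $\X$ is contractible.
\end{prop}
\begin{proof}
Suppose that $x<y$ but not $x\prec y$. For $z\in(x,y]$ there is a largest marking $z_0$ with $x\preccurlyeq z_0\leq z$. To obtain it, apply (I) to each cone of $x$ that is subdivided in $z$, and split off from each fan of $x$ those child cones that are split off in $z$. The map $z\mapsto z_0$ preserves order, and $x<z_0\leq y_0<y$. The inequalities $z\geq z_0\leq y_0$ therefore contract the open interval $|(x,y)|$, see \cite[Section 1.5]{Qui78}.

We recover $|\mathcal{M}|$ from $\X$ by attaching the contractible complexes $|[x,y]|$ for such pairs, in order of increasing $h(y)-h(x)$. Each is attached along the suspension of $|(x,y)|$, which is contractible. So $\X$ is homotopy equivalent to $|\mathcal{M}|$, and the latter is contractible by Lemma~\ref{lem:count}.
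\end{proof}

\section{Analysis of the descending links}\label{sec:links}

The height extends affinely to a Morse function on $\X$. The descending link of a marking $x$ is the order complex of $\{z\mid z\prec x\}$. To describe it, choose representatives $f_j\colon\Phi(\varepsilon,F_j)\to\T$ for the fans of $x$. Each cone $c$ of $x$ has a unique representative $f_c\colon\T\to\T$.

\begin{defn}
A \emph{slot} of $x$ is either a pair $(j,\omega)$ with $\omega\in F_j$, or an index $j$ with $F_j=\emptyset$. A \emph{move} is either
\begin{itemize}
\item a slot $(j,\omega)$ together with a cone $c$ of $x$, or
\item a slot $j$ together with an element $k\in K$ and distinct cones $c_b$ of $x$, $b\in B$.
\end{itemize}
Two moves are \emph{compatible} if they have different slots and no cone in common. Let $\Delta(x)$ be the flag complex whose vertices are the moves and whose edges are the compatible pairs.
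\end{defn}

\begin{lem}\label{lem:links}
The descending link of $x$ is isomorphic to the barycentric subdivision of $\Delta(x)$.
\end{lem}
\begin{proof}
A simplex of $\Delta(x)$ defines a marking $z\prec x$ by gluing. If it uses the slots $(j,\omega)$ for $\omega\in E\subset F_j$, we extend $f_j$ to $\Phi(\varepsilon,F_j\setminus E)$ by $\omega v\mapsto f_c(v)$, where $c$ is the cone assigned to $(j,\omega)$. If it uses the slot $j$, we form the marked cone given by $f_j\circ k$ on $\Phi(\varepsilon,\emptyset)$ and by $bv\mapsto f_{c_b}(v)$ on $C(b)$. The remaining marked pieces are unchanged.

Conversely, let $z\prec x$. Each fan of $z$ expands to exactly one fan of $x$, say the $j$-th, together with some cones. It has a representative with apex $\varepsilon$ that extends $f_j$, because a similarity of fans extends to the corresponding fans of smaller defect. By strong faithfulness this representative is unique, and we read off moves of the first kind from it. If a cone of $z$ is subdivided in $x$, then its unique representative on $\T$ restricts to $f_j\circ k$ on $\Phi(\varepsilon,\emptyset)$ for a unique $j$ and a unique $k$. This gives a move of the second kind.

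The two constructions are mutually inverse. The markings in $[z,x)$ are those defined by the non-empty subsets of the moves of $z$, so the bijection reverses order.
\end{proof}

We use the following criterion of Belk and Forrest \cite{BF19}. It is a special case of \cite[Lemma 2.2]{BLW24}.

\begin{lem}\label{lem:ground}
Let $\Delta$ be a flag complex and let $\sigma$ be an $l$-simplex of $\Delta$. If every vertex of $\Delta$ is adjacent to all but at most $q\geq 1$ vertices of $\sigma$, then $\Delta$ is $(\lfloor l/q\rfloor-1)$-connected.
\end{lem}

\begin{prop}\label{prop:links}
For every $r$, the descending link of every marking of sufficiently large height is $r$-connected.
\end{prop}
\begin{proof}
Put $h=h(x)$. The $j$-th fan contributes $\max\{1,|F_j|\}\geq(1+|F_j|)/2$ slots, so $x$ has at least $h/2\geq h/d$ slots. It has more than $h$ cones by \eqref{eq:cones}, and a move uses at most $d$ of them. Hence $\Delta(x)$ contains a simplex $\sigma$ with $\lfloor h/d\rfloor$ vertices. Any move shares its slot with at most one vertex of $\sigma$, and it shares a cone with at most $d$ of them. Lemma~\ref{lem:ground} applies with $q=d+1$, and the resulting connectivity tends to infinity with $h$.
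\end{proof}

\section{Analysis of the cell stabilisers}

\begin{lem}\label{lem:stabilisers}
The stabiliser of every simplex of $\X$ has a finite index subgroup that is a finite direct product of groups of the form $K_F$. Every sublevel set of $h$ is $\PS$-cocompact.
\end{lem}
\begin{proof}
Let $x_0<\dots<x_r$ be a simplex, and fix representatives for $x_0$, with fan defects $F_1,\dots,F_m$. An element fixes a marked piece $[f]$ exactly when it acts on the image of $f$ through a self-similarity of the domain. A cone has no non-trivial self-similarities. Thus the subgroup fixing every member of $x_0$, which has finite index in $\Stab(x_0)$, is the product of the setwise stabilisers of the $F_j$ in $K$. Suppose that the $j$-th fan has defect $F_j\cup E_j$ in $x_r$. An element of this product that fixes $x_r$ preserves each $E_j$, while $\prod_j K_{F_j\cup E_j}$ fixes every $x_i$. This proves the first claim.

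Suppose that there is a bijection between the members of two markings that matches marked pieces with similar domains. Then the maps $f'\circ\sigma\circ f^{-1}$ assemble to an element of $\PS$ taking one marking to the other. By \eqref{eq:cones} and oligomorphy, there are finitely many orbits of markings of bounded height. For fixed $x_0$, a marking $x_r\succcurlyeq x_0$ is determined by a set of cones of $x_0$ and the sets $E_j$. If its height is bounded, there are finitely many choices modulo $\prod_jK_{F_j}$, again by oligomorphy. Since $[x_0,x_r]$ is finite, the second claim follows.
\end{proof}

\begin{thm}\label{thm:Fn}
If $K_F$ is of type $F_n$ for every finite $F\subset\Omega$, then $\PS$ is of type $F_n$.
\end{thm}
\begin{proof}
We use Brown's criterion \cite{Bro87} in its Morse-theoretic form \cite[Theorem 5.1]{BLW24}. For finite $n$, a group is of type $F_n$ if it acts on a contractible complex with cell stabilisers of type $F_n$, preserving a Morse function whose sublevel sets are cocompact and whose descending links are $(n-1)$-connected above some height. These conditions hold by Propositions~\ref{prop:contractible} and \ref{prop:links} and Lemma~\ref{lem:stabilisers}. The case $n=\infty$ follows.
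\end{proof}

\begin{prop}\label{prop:abelianisation}
The group $\PS$ is generated by the stabilisers of markings. If all the groups $K_F$ are finitely generated and perfect, then $\PS$ has finite abelianisation.
\end{prop}
\begin{proof}
Let $H$ be the subgroup generated by these stabilisers. A marking of height zero consists of a single cone, so $\PS$ acts simply transitively on such markings. Since $\mathcal{M}$ is directed, it suffices to show that any two markings $x,x'\leq y$ of height zero lie in one $H$-orbit. Note that every marking lies above one of height zero: by \eqref{eq:cones}, a marking of positive height has enough cones to admit a move.

We use induction on $h(y)$, the case $h(y)=0$ being trivial. Choose $z,z'$ of height $h(y)-1$ with $x\leq z<y$ and $x'\leq z'<y$, and let $\mu,\mu'$ be the corresponding moves of $y$. The group $\Stab(y)$ permutes the cones of $y$ arbitrarily. It also permutes the fans with empty defect arbitrarily and twists them by arbitrary elements of $K$.

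If $\mu$ and $\mu'$ have the same slot, or are both of the second kind, then $sz'=z$ for some $s\in\Stab(y)$. The induction hypothesis for $z$ then gives $sx'\in Hx$.

Otherwise, $y$ has enough cones for the two moves to be performed together. Indeed, by \eqref{eq:cones} we have $c(y)\geq2$, and $c(y)\geq 2d\geq d+1$ if one move is of each kind. So there is $s\in\Stab(y)$, permuting only cones, such that $s\mu'$ is compatible with $\mu$. Then $z$ and $sz'$ have a common lower bound, hence one of height zero, say $x''$. The induction hypothesis for $z$ and $sz'$ gives $Hx=Hx''=Hsx'$. This proves the first claim.

For the second, Lemma~\ref{lem:stabilisers} shows that each stabiliser has a perfect subgroup of finite index, so it has finite image in the abelianisation of $\PS$. The abelianisation is thus generated by torsion elements. It is finitely generated by Theorem~\ref{thm:Fn}, so it is finite.
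\end{proof}

\section{Completions and simplicity}\label{sec:completions}

Fix a subgroup $D\leq\Sym(B)$, and let it act trivially on $\Omega$. Every family $(u_w)_{w\in\T}$ of elements of $D$ defines an automorphism $u$ of the rooted tree $\T$ by the rule $u(wa)=u(w)\,u_w(a)$. These automorphisms form a group $U=U(D)$. Its orbits on $\T$ are finite, and it is profinite in the topology of pointwise convergence, which is the product topology on $D^{\T}$. It maps pieces to pieces. We call $u$ \emph{finitary} if $u_w=1$ for all but finitely many $w$. The finitary elements form a dense, locally finite subgroup of $U$.

For a partition $\Q$ of $\T$, let $I(\Q)$ be the set of apexes of its fans. This finite set is closed under taking prefixes, and by refining $\Q$ we can make it contain any given finite set. Put
\[
U_\Q=\{u\in U\mid u_w=1\text{ for all }w\in I(\Q)\}.
\]
These open subgroups form a basis of identity neighbourhoods. The group $U_\Q$ preserves every piece of $\Q$, and it is the direct product of its subgroups supported in these pieces.

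\begin{lem}\label{lem:completion}
\begin{enumerate}
\item If $g\in\PS$ is adapted to $\Q$, then conjugation by $g$ is a topological isomorphism $U_\Q\to U_{g\Q}$.
\item For every $\Q$, each $u\in U$ can be written as $\lambda u'$, where $\lambda$ is finitary and adapted to $\Q$, and $u'\in U_\Q$. The intersection $\PS\cap U$ is the group of finitary elements.
\item The set $N=N(D)=\PS\cdot U$ is a group. It has a tdlc group topology in which $U$ is a compact open subgroup.
\item For each $f\in N$ there is a partition such that, for all its refinements $\Q$, we can write $f=gu$ with $g\in\PS$ adapted to $\Q$ and $u\in U_\Q$.
\end{enumerate}
\end{lem}
\begin{proof}
Conjugation by a similarity $P\to P'$ only relabels the permutations $u_w$ of an element supported in $P$. This gives (1).

For (2), put $\lambda_w=u_w$ for $w\in I(\Q)$ and $\lambda_w=1$ otherwise. Then $\lambda$ is adapted to $\Q$, since $D$ fixes $\Omega$, and $\lambda^{-1}u\in U_\Q$. In particular, finitary elements lie in $\PS$. Conversely, if $u\in U$ is adapted to $\Q$, then $u_w=1$ outside $I(\Q)$.

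For (3), let $g$ be adapted to $\Q$ and write $u=\lambda u'$ with $u'\in U_{g\Q}$. Then $ug=\lambda g\,(g^{-1}u'g)\in\PS\cdot U$, so $N$ is a group. By (1), the subgroups $U_\Q$ are a basis of identity neighbourhoods for a group topology on $N$.

For (4), write $f=g_0u_0$ with $g_0$ adapted to $\Q_0$, and let $\Q$ refine $u_0^{-1}\Q_0$. Write $u_0=\lambda u$ as in (2). Then $\lambda\Q=u_0\Q$ refines $\Q_0$, so $g=g_0\lambda$ is adapted to $\Q$.
\end{proof}

We allow $D$ to be trivial, in which case $N=\PS$. The next two results therefore apply to both groups.

\begin{lem}\label{lem:displace}
Let $1\neq f\in N$. There is a cone $C$ such that $fC$ is a cone disjoint from $C$, and there is an involution in $N$ that is supported in $C\cup fC$ and agrees with $f$ on $C$.
\end{lem}
\begin{proof}
Choose $v$ with $v'=f(v)\neq v$. Write $f=gu$ as in Lemma~\ref{lem:completion}(4), with $v\in I(\Q)$. There is $k\in K$ such that, for all but finitely many $\omega\in\Omega$, the element $u$ preserves $C=C(v\omega)$ and $g$ maps $C$ onto $C(v'(k\omega))$ by a similarity. Choose $\omega$ so that, in addition, $v\omega$ is not a prefix of $v'$ and $v'(k\omega)$ is not a prefix of $v$. Then the two cones are disjoint. Let $\tau\in\PS$ exchange them by similarities, and let $u_C\in U$ equal $u$ on $C$ and the identity elsewhere. The required involution is $u_C^{-1}\tau u_C$.
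\end{proof}

\begin{prop}\label{prop:simple}
The commutator subgroup $N'$ is simple.
\end{prop}
\begin{proof}
Call $Y\in\mathcal{B}$ \emph{proper} if $Y\neq\T$, and let $N[Y]$ be the subgroup of elements supported in $Y$. If $C(w)$ is disjoint from $Y$, let $s_{Y,w}\in\PS$ be the involution that exchanges $y$ and $wy$ for all $y\in Y$.

A proper set $Y$ can be mapped into any cone $C$ by an element of $\PS$: choose disjoint cones $C(w)\subset\T\setminus Y$ and $C(w')\subset C$, and apply $s_{C(w),w'}\,s_{Y,w}$. By Lemma~\ref{lem:displace}, $N$ is generated by the subgroups $N[Y]$ with $Y$ proper. Together these facts give:
\begin{equation}\label{eq:cosets}
\text{every coset of $N'$ meets $N[C]$, for every cone $C$.}
\end{equation}

Let $M$ be the normal subgroup of $N$ generated by the commutator subgroups of the $N[Y]$, with $Y$ proper. We claim that $M=N'$. Let $a_i\in N[Y_i]$ with $Y_i$ proper, for $i=1,2$. Choose disjoint cones $C(w_i)\subset\T\setminus Y_i$ such that $Y_i\cup C(w_i)$ is proper. Modulo $M$, the element $a_i$ equals its conjugate by $s_{Y_i,w_i}$, which is supported in $C(w_i)$. So $a_1$ and $a_2$ commute modulo $M$, and the claim follows.

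Now let $H$ be a normal subgroup of $N'$ and let $1\neq f\in H$. Choose a cone $C$ disjoint from $fC$. For $a,a'\in N'\cap N[C]$ we have $[a,a']=[[a,f],a']\in H$, where $[a,f]=afa^{-1}f^{-1}$. Choose three disjoint cones $C_0,C_1,C_2\subset C$, and let $b,b'\in N[Y]$ with $Y$ proper. Some element of $N$ maps $Y$ into $C_0$, and by \eqref{eq:cosets} we can multiply it on the left by an element of $N[C_1]$ so that it lies in $N'$. After conjugating by this element of $N'$, we may assume that $b,b'\in N[C_0]$. By \eqref{eq:cosets} there are $e\in N[C_1]$ and $e'\in N[C_2]$ with $be,b'e'\in N'$. Then $[b,b']=[be,b'e']\in H$. Thus $H$ contains $M=N'$. Finally, $N'$ is non-trivial because $N$ is non-abelian.
\end{proof}

\begin{prop}\label{prop:dense}
The group $N'$ contains $U$, and the commutator subgroup $S$ of $\PS$ is dense in $N'$.
\end{prop}
\begin{proof}
For $u\in U$ and $w\neq\varepsilon$, let $u^{w}\in U$ act by $wv\mapsto w\,u(v)$ on $C(w)$ and trivially elsewhere. For fixed $u$, the elements $u^w$ are all conjugate under $\PS$. If $u$ is supported in a proper set $Y$, then they are conjugate to $u$ as well, by means of some $s_{Y,w}$. Every $u\in U$ is the product of two elements of $U$ supported in $\Phi(\varepsilon,\emptyset)$ and in its complement, and these are finitary if $u$ is. Consequently
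\[
u\equiv u^w \pmod{N'}\quad\text{for all }u\in U,\qquad \lambda\equiv\lambda^w\pmod{S}\quad\text{for all finitary }\lambda.
\]

Fix distinct letters $\omega,\eta\in\Omega$. Given $u\in U$, let $\tilde u\in U$ be the product of the elements $u^{\omega^i\eta}$, $i\geq0$, which have disjoint supports. Then $\tilde u=u^{\eta}\,\tilde u^{\omega}$. Modulo $N'$ this reads $\tilde u\equiv u\tilde u$, so $u\in N'$. In particular, $N'$ is open and closed in $N$.

For finitary $\lambda$, the elements $\lambda(\lambda^{\omega})^{-1}$ lie in $S\cap U$, and they converge to $\lambda$ as $\omega$ runs through infinitely many distinct letters. So the closure of $S$ contains $U$. It is normalised by $\PS$, hence normal in $N=\PS\cdot U$, and the quotient is abelian. Therefore the closure of $S$ is $N'$.
\end{proof}

\section{Oligomorphic actions}

Let $H$ act faithfully on a non-empty countable set $\Sigma$, and consider the Cantor space $Z=(\{0,1\}^{\BN})^{\Sigma}$. A \emph{brick} in $Z$ is obtained by prescribing a finite prefix in each of finitely many coordinates. The \emph{twisted Brin--Thompson group} $\Sigma V_H$ consists of the homeomorphisms of $Z$ that are given, on each brick of a finite decomposition, by deleting the prefixes, permuting the coordinates by an element of $H$, and adding new prefixes. It is simple and contains $H$ \cite[Section 3]{BZ22}. The simple groups produced in \cite{OAI2} are of this form, so the main theorem of that paper gives the following.

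\begin{thm}[{\cite[Theorem 1.1 and Section 5]{OAI2}}]\label{thm:input}
Every finitely generated group with solvable word problem embeds in a twisted Brin--Thompson group of type $F_\infty$.
\end{thm}

\begin{lem}\label{lem:clopen}
Let $K=\Sigma V_H$, and let $\Omega$ be the set of non-empty proper clopen subsets of $Z$. The action of $K$ on $\Omega$ is oligomorphic and strongly faithful, and each $K_F$ is isomorphic to a finite direct power of $K$.
\end{lem}
\begin{proof}
A non-empty clopen set is a finite disjoint union of bricks, and every brick splits into two. So any two non-empty clopen sets are related by a homeomorphism that replaces prefixes brick by brick. It follows that the subgroup of $K$ supported in a non-empty clopen set is isomorphic to $K$. The group $K_F$ is the product of these subgroups over the atoms of the Boolean algebra generated by $F$. It also follows that the orbit of a tuple of clopen sets depends only on which of its Boolean combinations are empty, so the action is oligomorphic. Finally, a non-trivial element of $K$ moves some non-empty clopen set off itself, and then it moves each of the infinitely many non-empty clopen subsets of that set.
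\end{proof}

\section{Main Theorem about actions on locally finite graphs}

\begin{thm}\label{thm:general}
Let $n\geq1$ or $n=\infty$. Let $K$ act oligomorphically and strongly faithfully on an infinite set, and assume that every $K_F$ is perfect and of type $F_n$. Then the commutator subgroup $S$ of $\PS_K(\T)$ has finite index, is simple and of type $F_n$, and contains $K$. For every non-trivial $D\leq\Sym(B)$, the group $L(D)=N(D)'$ is a non-discrete, compactly generated, simple tdlc group in which $S$ is dense and $K$ is discrete. The subgroup $S\cap U(D)$ is infinite, locally finite and commensurated in $S$.
\end{thm}
\begin{proof}
The claims about $S$ follow from Theorem~\ref{thm:Fn}, Proposition~\ref{prop:abelianisation}, Proposition~\ref{prop:simple} for the trivial subgroup of $\Sym(B)$, and the perfectness of $K$.

By Propositions~\ref{prop:simple} and \ref{prop:dense}, $L(D)$ is simple, has the infinite compact open subgroup $U(D)$, and contains $S$ as a dense subgroup. It is therefore generated by $U(D)$ and a finite generating set of $S$. Since $U(D)$ fixes the one-letter words $\omega\in\Omega$, it meets $K$ trivially, so $K$ is discrete. The subgroup $S\cap U(D)$ is dense in $U(D)$, and it consists of finitary elements by Lemma~\ref{lem:completion}(2). It is commensurated because $U(D)$ is compact and open.
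\end{proof}

\begin{thm}\label{thm:main}
A finitely generated group $G$ has solvable word problem if and only if it embeds in a simple group $S$ of type $F_\infty$ satisfying conditions (1) and (2) of Theorem~\ref{thmA}.
\end{thm}
\begin{proof}
A finitely generated subgroup of a finitely presented simple group has solvable word problem \cite{Kuz58}. Conversely, suppose that $G$ has solvable word problem. By Theorem~\ref{thm:input} and Lemma~\ref{lem:clopen}, it embeds in a group $K$ satisfying the hypotheses of Theorem~\ref{thm:general} with $n=\infty$. Take $B=\{1,2,3,4\}$, $D_1=\langle(1\,2)\rangle$ and $D_2=\langle(3\,4)\rangle$. Let $S$ and $L_i=L(D_i)$ be the resulting groups, and put $\Lambda_i=S\cap U(D_i)$.

Since $D_1\cap D_2$ is trivial, so is $\Lambda_1\cap\Lambda_2$. Thus the diagonal image of $S$ in $L_1\times L_2$ meets the open subgroup $U(D_1)\times U(D_2)$ trivially, and it is discrete. This proves (1).

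Fix a finite symmetric generating set $Y$ of $S$. Define a graph on $S/\Lambda_i$ by joining distinct cosets $s\Lambda_i$ and $s'\Lambda_i$ whenever $s^{-1}s'\in\Lambda_iY\Lambda_i$. It is connected, and it is locally finite because $\Lambda_i$ is commensurated. The action of $S$ is vertex-transitive with infinite stabilisers, and it is faithful because $S$ is simple and $\Lambda_i\neq S$. The stabiliser of a vertex of the product of the two graphs is commensurable with $\Lambda_1\cap\Lambda_2$, so it is finite. This proves (2).
\end{proof}

\begin{rem}
Any two non-trivial finite groups, acting on disjoint subsets of $B$, can serve as $D_1$ and $D_2$. For instance, $L_1$ and $L_2$ can be made locally pro-$p$ and locally pro-$q$ for any two primes $p$ and $q$.
\end{rem}

\section{Finitely generated stabilisers}

We now construct the group $G_0$ of Theorem~\ref{thmB}. Let $\widetilde H$ be the group of upper triangular $3\times3$ matrices over $\BZ[1/2]$ with diagonal $(1,2^k,1)$, $k\in\BZ$. Write $e_{ij}(a)$ for the elementary matrices, and put
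\[
t=\mathrm{diag}(1,2,1),\qquad x=e_{12}(1),\qquad y=e_{23}(1).
\]
Then $t^{-1}xt=x^2$ and $tyt^{-1}=y^2$. The subgroup $e_{13}(\BZ)$ is central, and $H=\widetilde H/e_{13}(\BZ)$ is the group of P.~Hall mentioned in the introduction \cite{Hal61}. It contains the non-trivial divisible subgroup $A=e_{13}(\BZ[1/2])/e_{13}(\BZ)$.

Every element of $\widetilde H$ has the form $t^ke_{12}(a)e_{23}(b)e_{13}(c)$. Moreover,
\[
e_{12}(a)\in\langle t\rangle\langle x\rangle\langle t\rangle,\qquad e_{23}(b)\in\langle t\rangle\langle y\rangle\langle t\rangle,\qquad e_{13}(c)=[e_{12}(c),y].
\]
So every element of $H$ is a product of a bounded number of powers of $t$, $x$ and $y$. Define
\[
G_0=\langle H,s\mid s^{-1}ts=t^2\rangle .
\]
This HNN extension is finitely generated. It has solvable word problem by Britton's Lemma, since equality in $H$ and membership in $\langle t\rangle$ and $\langle t^2\rangle$ can be read off from matrices. Each of $t$, $x$ and $y$ is conjugate to its square in $G_0$.

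We need three known facts.
\begin{enumerate}
\item[(a)] Every tdlc group has a conjugation invariant \emph{scale function} $\mathsf{s}$ with values in the positive integers. It satisfies $\mathsf{s}(g^2)=\mathsf{s}(g)^2$, and if $\mathsf{s}(g)=\mathsf{s}(g^{-1})=1$, then $g$ normalises a compact open subgroup \cite{Wil94,Wil01}.
\item[(b)] If $H$ and $\Lambda$ are subgroups of a group and the indices $[\Lambda:\Lambda\cap g\Lambda g^{-1}]$, $g\in H$, are bounded, then $H$ normalises a subgroup commensurable with $\Lambda$ \cite{Sch80,BL89}.
\item[(c)] The automorphism group of a finitely generated residually finite group is residually finite \cite{Bau63}.
\end{enumerate}

\begin{lem}\label{lem:centralises}
Let $\Gamma$ be a group containing $G_0$, and let $\Lambda\leq\Gamma$ be finitely generated, residually finite and commensurated. Then $A$ centralises a finite index subgroup of $\Lambda$.
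\end{lem}
\begin{proof}
Put $\delta(g)=[\Lambda:\Lambda\cap g\Lambda g^{-1}]$, so that $\delta(gg')\leq\delta(g)\delta(g')$. The closure of the image of $\Gamma$ in $\Sym(\Gamma/\Lambda)$ is a tdlc group. The stabiliser $W$ of the base coset is compact and open, and $\delta(g)=[W:W\cap gWg^{-1}]$.

Let $g\in\{t,x,y\}$. Since $g^{\pm1}$ is conjugate to its square, it has scale one. By (a), $g$ normalises a compact open subgroup $W'$, and hence
\[
\delta(g^k)\leq[W:W\cap W']\,[W':W'\cap W]\qquad\text{for all }k\in\BZ.
\]
It follows that $\delta$ is bounded on $H$. By (b), $H$ normalises a subgroup $\Lambda'$ commensurable with $\Lambda$. This subgroup is again finitely generated and residually finite, so $\mathrm{Aut}(\Lambda')$ is residually finite by (c). A divisible group has no non-trivial finite quotients, so $A$ acts trivially on $\Lambda'$.
\end{proof}

\begin{thm}\label{thm:obstruction}
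Let $\Gamma$ be a finitely generated simple group containing $G_0$. Then every proper, finitely generated, commensurated subgroup $\Lambda$ of $\Gamma$ is finite.
\end{thm}
\begin{proof}
The action of $\Gamma$ on $\Gamma/\Lambda$ is faithful and $\Lambda$ has finite orbits, so $\Lambda$ is residually finite. The elements of $\Gamma$ that centralise some finite index subgroup of $\Lambda$ form a normal subgroup. It contains $A$ by Lemma~\ref{lem:centralises}, so it equals $\Gamma$. Since $\Gamma$ is finitely generated, a finite index subgroup of $\Lambda$ is central in $\Gamma$. The centre of $\Gamma$ is trivial, so $\Lambda$ is finite.
\end{proof}

\begin{cor}\label{cor:lattices}
Let $L_1$ and $L_2$ be non-compact, compactly generated tdlc groups, and let $\Gamma$ be a simple lattice in $L_1\times L_2$. If $\Gamma$ is cocompact, or if both factors have property \textup{(T)}, then $\Gamma$ does not contain $G_0$.
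\end{cor}
\begin{proof}
Let $W\leq L_2$ be a compact open subgroup. Then $\Lambda=\Gamma\cap(L_1\times W)$ is commensurated in $\Gamma$ and is a lattice in $L_1\times W$, cocompact if $\Gamma$ is. Under either hypothesis both $\Gamma$ and $\Lambda$ are finitely generated. The subgroup $\Lambda$ is infinite because $L_1$ is not compact, and it is proper because $L_2$ is not compact. Now apply Theorem~\ref{thm:obstruction}.
\end{proof}

Theorem~\ref{thm:obstruction} and Corollary~\ref{cor:lattices} together prove Theorem~\ref{thmB}.

\end{document}
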